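# The stable type of $BG$ for connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected $p$-compact group, for instance the $p$-completion of a compact connected Lie group, is determined by the stable homotopy type of its classifying space. The proof recovers the Weyl group and its lattice from cyclic mod $p$ subgroups. It follows that a simple, simply connected or centerless compact connected Lie group $G$ is determined among all compact Lie groups by the suspension spectrum of $BG$. We also show that determinants are the only obstruction to passing from stable equivalences at all primes to an integral one. This yields nonisomorphic connected groups with stably equivalent classifying spaces.

## 0. Introduction and statement of main results

Let $G$ be a compact Lie group. The homotopy type of $BG$ determines $G$, by a theorem of Notbohm [No]. We ask how much of $G$ survives in the suspension spectrum of $BG$.

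For finite groups a good deal is lost. Nishida [Ni] showed that the stable type determines the Sylow subgroups. Martino and Priddy [MP1, MP2] (see also [P]) classified the stable types at $p$ by permutation modules. They also found groups whose $p$-completed classifying spaces are equivalent stably but not unstably. Ragnarsson [R] recovered the unstable type by adding a further datum, the stable map from the classifying space of a Sylow subgroup.

Our main result is that for connected groups nothing is lost at any prime. It holds for all connected $p$-compact groups in the sense of Dwyer and Wilkerson [DW1], and so applies to every connected finite loop space.

**Theorem 0.1 (Stable rigidity).** *Let $X$ and $X'$ be connected $p$-compact groups. The following are equivalent:*

1. *$BX$ and $BX'$ are stably equivalent at $p$.*
2. *The $p$-adic root data of $X$ and $X'$ are isomorphic.*
3. *$BX$ and $BX'$ are homotopy equivalent.*

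The equivalence of (2) and (3) is the classification of $p$-compact groups [AGMV, AG, Mø]. We prove that (1) implies (2). Mod $p$ cohomology cannot give this, since it fails to determine $X$ even as an algebra over the Steenrod algebra [AG, §1]. We use instead two ideas from [MP1]: permutation modules are stable invariants, and cyclic mod $p$ groups are the right test objects. A finite group is *cyclic mod $p$* if it has a normal $p$-subgroup with cyclic quotient of order prime to $p$.

**Definition 0.2.** Let $W$ and $W'$ be finite groups of automorphisms of $\mathbf Z_p$-lattices $L$ and $L'$. The pairs $(W,L)$ and $(W',L')$ are *similar* if $|W|=|W'|$ and, for each cyclic mod $p$ group $K$, there is a bijection $\operatorname{Hom}(K,W)\to\operatorname{Hom}(K,W')$ such that corresponding homomorphisms make $L$ and $L'$ isomorphic $K$-modules.

This strengthens the pointwise conjugacy of [MP1]. The algebraic heart of Theorem 0.1 is the next result.

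**Theorem 0.3.** *Similar finite $\mathbf Z_p$-reflection groups are isomorphic.*

Using all primes together we obtain a stable form of Notbohm's theorem.

**Theorem 0.4.** *Let $G$ and $H$ be compact Lie groups with $G$ connected, and suppose $\Sigma^\infty BG\simeq\Sigma^\infty BH$. Then $H$ is connected and locally isomorphic to $G$, and $BG^\wedge_p\simeq BH^\wedge_p$ for all $p$. Moreover $H\cong G$ in each of the following cases:*

1. *$G$ is simply connected or has trivial center.*
2. *$G$ is semisimple and has at most one simple factor locally isomorphic to some $SU(n)$ with $n\ge5$. This includes every simple $G$.*

For arbitrary connected groups, the passage from the primes back to the integers is governed by determinants.

**Theorem 0.5 (Local-global principle).** *Let $G$ and $H$ be compact connected Lie groups, and fix homogeneous bases for $H_*(BG;\mathbf Q)$ and $H_*(BH;\mathbf Q)$. Then $\Sigma^\infty BG\simeq\Sigma^\infty BH$ if and only if there are stable equivalences $f_p$ at all primes $p$ such that, for each $k$, the determinant of $f_p$ in degree $2k$ is a rational number independent of $p$.*

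The integral stable type is weaker than the isomorphism type and stronger than the collection of $p$-adic types.

**Theorem 0.6.** *Let $\mu_d$ denote the group of scalar matrices of order $d$.*

1. *The nonisomorphic groups*
$$SU(6)\times SU(6)\times PU(6)\qquad\text{and}\qquad SU(6)\times SU(6)/\mu_2\times SU(6)/\mu_3$$
*have stably equivalent classifying spaces.*
2. *Let $p\ge 5$ be prime and let $u$ be a positive integer with $u\not\equiv0,\pm1 \pmod p$. Then $BU(p)$ and $B(U(p)/\mu_u)$ are homotopy equivalent after completion at any prime, but are not stably equivalent.*

We do not compute all the determinants occurring in Theorem 0.5, so we do not give an explicit list of the integral coincidences.

In §1 we show that stably equivalent groups have similar Weyl groups. Sections 2 and 3 treat reflection groups over $\mathbf C$ and over $\mathbf Z_p$, and prove Theorems 0.3 and 0.1. Theorems 0.4 and 0.5 are proved in §4, and Theorem 0.6 in §5.

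We write $\{B,B'\}$ for the group of maps from $\Sigma^\infty B_+$ to the $p$-completion of $\Sigma^\infty B'_+$. For our spaces it is a profinite group. Rational cohomology at $p$ means $H^*(-;\mathbf Z_p)\otimes\mathbf Q$. We use the following facts about a connected $p$-compact group $X$ with maximal torus $T$.

**(A)** The Weyl group $W$ is a reflection group on $L=\pi_1T$. The rational cohomology of $BX$ is the ring $\mathbf Q_p[L]^W$ of invariant polynomial functions [DW1].

**(B)** The $p$-normalizer of $T$ is the completion of a compact Lie group $S$ whose identity component is a torus and whose component group is a Sylow $p$-subgroup of $W$ [BCHV]. The fiber of $BS^\wedge_p\to BX$ has finite mod $p$ homology and Euler characteristic prime to $p$ [DW1]. Its suspension spectrum is therefore dualizable at $p$, and the transfer (see [D]) splits $BX$ stably off $BS$.

**(C)** $X$ is determined by its root datum, which for odd $p$ is just $(W,L)$. Every finite $\mathbf Z_p$-reflection group is a product of one coming from a compact connected Lie group and of irreducible *exotic* ones. An exotic factor is not definable over $\mathbf Q$, and is determined by its representation over $\mathbf Q_p$ [AGMV, AG].

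## 1. Stable maps from tori

In this section we compute the stable maps from a torus to $X$ and extract the similarity class of $(W,L)$. For Lie groups, compare Minami [Mi].

We start from the Segal conjecture in the form proved by May, Snaith and Zelewski [MSZ].

**Theorem 1.1** [MSZ]. *If $Q$ is a finite $p$-group and $S$ is a compact Lie group, then $\{BQ,BS\}$ is the free $\mathbf Z_p$-module on the conjugacy classes $[K,\varphi]$ of pairs with $K\le Q$ and $\varphi\colon K\to S$. Here $[K,\varphi]$ is the transfer followed by $B\varphi$.*

If $Q$ is abelian and $Q'\le Q$, the double coset formula reads
$$[K,\varphi]\,|_{Q'}=[Q:KQ']\cdot[K\cap Q',\varphi].\tag{1}$$

Let $A$ be a torus and $\Lambda=\pi_1A\otimes\mathbf Z_p$. For a profinite set $\Omega$, let $\mathbf Z_p[[\Omega]]$ be the free profinite $\mathbf Z_p$-module on $\Omega$. Its elements are the $\mathbf Z_p$-valued measures on $\Omega$.

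**Proposition 1.2.** *There is an isomorphism of profinite right $\operatorname{End}(\Lambda)$-modules*
$$\{BA,BX\}\cong\mathbf Z_p[[W\backslash\operatorname{Hom}(\Lambda,L)]].$$

*Proof.* Let $S$ be as in (B), and let $A_k$ be the kernel of $p^k$ on $A$. At $p$, the space $BA$ is the homotopy colimit of the $BA_k$. Since $\lim^1$ vanishes for profinite groups, $\{BA,BS\}=\lim\{BA_k,BS\}$.

Suppose $K\le A_k$ does not contain $A_j=p^{k-j}A_k$. Then $A_k/K$ has exponent greater than $p^{k-j}$, so $p^{k-j}$ divides $[A_k:KA_j]$. Let $k$ tend to infinity. By (1), the $j$th term of a compatible sequence involves no transfer from a proper subgroup. Also, for large $k$ every homomorphism $A_k\to S$ carries $A_j$ into the identity component. Hence
$$\{BA,BS\}=\mathbf Z_p[[\pi_0S\backslash\operatorname{Hom}(\Lambda,L)]].\tag{2}$$

By (B) this module maps onto $\{BA,BX\}$. The point masses at $g$ and $wg$ have the same image for $w\in W$. We thus get a continuous surjection
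$$\mathbf Z_p[[W\backslash\operatorname{Hom}(\Lambda,L)]]\longrightarrow\{BA,BX\}.$$
By continuity, a measure $\mu$ acts on rational cohomology by $F\mapsto\int F\circ g\,d\mu(g)$. It suffices to show that $\mu=0$ if this operator vanishes.

Summing over $W$ lifts $|W|\mu$ to a measure $\nu$ on $\operatorname{Hom}(\Lambda,L)$ with $\int F\circ g\,d\nu=0$ for every polynomial $F$ on $L$. Suppose $\nu\ne0$. After dividing by a power of $p$, we may assume that $\nu$ is nonzero mod $p$. Write $g=(g_{ij})$, where $1\le j\le m=\operatorname{rank}\Lambda$. By Mahler's theorem the power series
$$f=\int\prod_{i,j}(1+t_{ij})^{g_{ij}}\,d\nu$$
is nonzero mod $p$.

Let $N$ be a power of $p$. The linear form $\sum N^{im+j}g_{ij}$ equals $\xi(gv)$ for suitable $\xi\in L^*$ and $v\in\Lambda$. All its moments therefore vanish, so it pushes $\nu$ forward to zero. Consequently $f$ vanishes mod $p$ under the substitution $t_{ij}=s^{N^{im+j}}$.

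Order the variables by decreasing $im+j$. For large $N$, the lexicographically least monomial of $f$ mod $p$ gives a strictly lower power of $s$ than any other. This is a contradiction. ∎

For a finite group $K$, take one variable $x_M$ for each isomorphism class of indecomposable $\mathbf Z_pK$-lattices $M$. By the Krull–Schmidt theorem, any lattice $M=\bigoplus M_i$ has a well-defined monomial $x^M=\prod x_{M_i}$. Put
$$\Phi_K(W,L)=\frac1{|W|}\sum_{\varphi\colon K\to W}x^{\varphi^*L}.$$
Two pairs are similar exactly when they have the same $\Phi_K$ for all cyclic mod $p$ groups $K$. The polynomial $\Phi_K$ is multiplicative for products of pairs. Hence **a common direct factor can be cancelled from a similarity.**

We also use Conlon's theorem [CR, §81]. It says that two finite sets acted on by a finite group have isomorphic permutation modules over $\mathbf Z_p$ if and only if each cyclic mod $p$ subgroup has equally many fixed points on both.

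**Proposition 1.3.** (a) *If $BX$ and $BX'$ are stably equivalent at $p$, then $(W,L)$ and $(W',L')$ are similar.*

(b) *Similar pairs have isomorphic coinvariants $L_W$, and isomorphic coinvariants $(L^*)_W$.*

*Proof.* (a) The ranks agree by (A), so we may take $L=L'=\Lambda$. Put $\Gamma=GL(\Lambda)$ and $\Gamma_k=GL(\Lambda/p^k)$. Divide the modules of Proposition 1.2 by the closed span of the images of the noninvertible endomorphisms. This gives $\mathbf Z_p[[W\backslash\Gamma]]\cong\mathbf Z_p[[W'\backslash\Gamma]]$. Taking coinvariants of congruence subgroups, we obtain
$$\mathbf Z_p[W\backslash\Gamma_k]\cong\mathbf Z_p[W'\backslash\Gamma_k].\tag{3}$$

Take $k$ large enough that $W$ and $W'$ embed in $\Gamma_k$. For $\rho\colon K\to\Gamma_k$, the number of fixed points of $K$ on $W\backslash\Gamma_k$ is
$$\frac{|C_{\Gamma_k}(\rho K)|}{|W|}\cdot\#\{\varphi\colon K\to W\mid\varphi\text{ is conjugate to }\rho\text{ in }\Gamma_k\}.\tag{4}$$
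Fix $K$ cyclic mod $p$. There are finitely many homomorphisms from $K$ to $W$ or $W'$. By compactness, for large $k$ two of them are conjugate in $\Gamma_k$ only if they are conjugate in $\Gamma$. So (3), (4) and Conlon's theorem show that the two polynomials $\Phi_K$ agree.

(b) For similar pairs, (4) and Conlon's theorem give (3) for all large $k$. Tensor over $\Gamma_k$ with $\Lambda/p^k$ or its dual. ∎

## 2. Complex reflection groups

In this section we show that a reflection group is determined by the eigenvalues of its elements. For Weyl groups this is due to Garge [G]. We use the Shephard–Todd tables and Springer's theory of regular elements [S, LT].

For a finite reflection group $W\le GL_n(\mathbf C)$, put
$$E(W)=\frac1{|W|}\sum_{w\in W}y_{\lambda_1(w)}\cdots y_{\lambda_n(w)},$$
where the $\lambda_i(w)$ are the eigenvalues of $w$ and the $y_\lambda$ are independent variables.

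**Lemma 2.1.** *If $W$ is irreducible, then $E(W)$ is irreducible over $\mathbf Q$.*

*Proof.* Assume $n\ge2$. Since $E(W)$ is homogeneous and contains $y_1^n$, every nonconstant factor contains a pure power of $y_1$. Let $d$ be the largest degree of $W$ and let $\zeta$ be a primitive $d$th root of unity. By Molien's formula, $\zeta$ is an eigenvalue of some element.

Suppose $n=2$. The tables show that $d$ exceeds the order of every reflection, so $y_1y_\zeta$ does not occur in $E(W)$. In a factorization $|W|E(W)=(y_1+\cdots)(y_1+\cdots)$, the two coefficients of $y_\zeta$ would be $a$ and $-a$ with $a\ne0$. Then $y_\zeta^2$ would have a negative coefficient, which is impossible.

Suppose $n\ge3$. We claim that an element with eigenvalue $\zeta$ has it only once, and does not have eigenvalue $1$.

* In $G(m,1,n)$ with $m\ge2$ we have $d=mn$. The element is a monomial $n$-cycle, with characteristic polynomial $x^n-\zeta^n$.
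* In $G(m,r,n)$ with $r>1$ we have $d=m(n-1)$. The element has an $(n-1)$-cycle with characteristic polynomial $x^{n-1}-\zeta^{n-1}$. Its remaining entry is an $m$th root of unity, different from $1$ because $r>1$.
* In the symmetric and exceptional groups, $d$ is a regular number and occurs once among the degrees $d_i$. The element is therefore regular, with eigenvalues $\zeta^{1-d_i}$.

Thus $E(W)=y_\zeta F_1+F_0$, where neither $F_0$ nor $F_1$ involves $y_\zeta$, and $F_1\ne0$ does not involve $y_1$. In any factorization one factor is free of $y_\zeta$. It divides $F_1$, so it is free of $y_1$, and hence is constant. ∎

**Proposition 2.2.** *$E(W)$ determines $W$ up to conjugacy.*

*Proof.* The polynomial $E$ is multiplicative, and its coefficients sum to $1$. By Lemma 2.1 and unique factorization we may assume that the groups compared are irreducible. From $E(W)$ we can read off the degrees and the orders of the reflections.

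In rank two we can also read off $|W/Z(W)|$ and the orders of the elements of $W/Z(W)$, from the ratios of eigenvalues. This quotient is dihedral for imprimitive groups and is $A_4$, $\Sigma_4$ or $A_5$ for primitive ones. So the two kinds are distinguished.

By the tables, the remaining nonconjugate pairs with equal degrees are the following. In each row only the first group has a reflection of the stated order.

| First group | Second group | Order |
|---|---|---|
| $G(m,1,2)$, $m>2$ even | $G(2m,4,2)$ | $m$ |
| $G_8$ | $G_{13}$ | $4$ |
| $G_{10}$ | $G_{15}$ | $4$ |
| $G(6,2,3)$ | $G_{25}$ | $2$ |
| $G(6,1,3)$ | $G_{26}$ | $6$ |

This completes the proof. ∎

Taking $K$ cyclic of order $|W|$, we see that similar reflection groups have the same $E$. They are therefore conjugate over $\overline{\mathbf Q}_p$, and hence over $\mathbf Q_p$ by the Noether–Deuring theorem.

## 3. Rigidity theorem

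In this section we recover the lattice. The difficulty is to recover the way the simple factors are glued along their centers.

Let $(W,L)$ come from a compact connected Lie group. Write
$$V=L\otimes\mathbf Q_p=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad W=W_1\times\dots\times W_r,$$
where $V_0=V^W$ and $W_i$ is irreducible on $V_i$. Put $M_i=L\cap V_i$, and let $N_i$ be the projection of $L$ to $V_i$. For $i\ge1$ we have
$$Q_i\subset M_i\subset N_i\subset P_i,$$
where $Q_i$ and $P_i$ are the coroot and coweight lattices over $\mathbf Z_p$. Thus $W$ acts trivially on each $N_i/M_i$.

Call a factor $i\ge1$ *split* if $M_i=N_i$, and *glued* otherwise. Then $(W,L)$ is the product of its split factors and its *core*, which is the part lying in the sum of $V_0$ and the glued $V_i$.

We use "type $B_n$" for the common Weyl group of $B_n$ and $C_n$. For $p=2$, the lattices in types $B_n$ and $D_n$ are, in standard coordinates,
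$$D\subset\mathbf Z_2^n\subset D^*.$$
Here $D$ consists of the vectors with even coordinate sum, and $D^*$ is generated by $\mathbf Z_2^n$ and $(\frac12,\dots,\frac12)$. In type $D_n$ with $n$ even there are also the half-spin lattices $D^\pm$.

**Lemma 3.1.** *Let $M$ be $D$ with $n\ge3$, or $D^\pm$ with $n\ge6$. A signed permutation that preserves $M$ and is trivial on $M/2M$ is $\pm1$.*

*Proof.* We may work with the lattices over $\mathbf Z$. Let $w$ be such a permutation and let $\alpha=e_i\pm e_j$. The vectors $w\alpha+\alpha$ and $w\alpha-\alpha$ lie in $2M$, and their squared lengths sum to $8$. Nonzero vectors of $2M$ have squared length greater than $4$. So $w\alpha=\pm\alpha$ for every $\alpha$. The sign is constant because the root system $D_n$ is irreducible. ∎

**Lemma 3.2.** *Two similar pairs, each a product of irreducible pairs coming from Lie groups, are isomorphic.*

*Proof.* First suppose both are irreducible. They have the same type by §2. There is nothing to prove if $P=Q$, or in types $A_1$ and $B_2$, where all the lattices give isomorphic pairs.

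Otherwise we use Proposition 1.3(b). In type $B_n$ with $n\ge3$, the orders of $L_W$ and $(L^*)_W$ are $(1,2)$, $(2,2)$, $(2,1)$ for $L=D$, $\mathbf Z_2^n$, $D^*$ respectively. In the simply laced types $L_W=L/Q$. This determines $L$, except that it does not separate $\mathbf Z_2^n$, $D^+$ and $D^-$. The last two are exchanged by a sign change, and all three by triality when $n=4$. For $n\ge6$, Lemma 3.1 separates $D^\pm$ from $\mathbf Z_2^n$, since similar pairs have equally many involutions that are trivial mod $2$.

Now consider products. Finitely many cyclic mod $p$ groups $O_j\langle c_j\rangle$, with $O_j$ the normal Sylow subgroup, are all quotients of the cyclic mod $p$ group $(\prod O_j)\langle(c_j)_j\rangle$. Moreover $\Phi_{K/N}$ arises from $\Phi_K$ by setting some variables to zero. So we can choose one $K$ such that $\Phi_K$ separates all the nonisomorphic irreducible factors in question, and $K$ maps onto a cyclic group of order $|W|$.

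Give $x_M$ the weight $\operatorname{rank}M$. For each irreducible factor, $\Phi_K$ is homogeneous and maps to $E$ under a weight-preserving ring homomorphism. It is therefore irreducible by Lemma 2.1. Unique factorization finishes the proof. ∎

**Lemma 3.3.** *Let $C$ be cyclic of order $p^s$, and let $\mathcal O_s$ be $\mathbf Z_pC$ modulo the norm element. Let $I_{s,k}$ be the kernel of the augmentation $\mathcal O_s\to\mathbf Z/p^k$. The $C$-modules $I_{s,k}$ with $1\le k\le s$ are pairwise nonisomorphic.*

*Proof.* Write $\mathcal O_s=\mathbf Z_p[[y]]/(f)$ with $f=((1+y)^{p^s}-1)/y$. Then $I_{s,k}=J/(f)$, where $J=(p^k,y)$. This module is cyclic for $k=0$ and $k=s$. For $0<k<s$ we have $f\in(p,y)J$, so it needs two generators.

For $j<s$, the fixed points in $\mathcal O_s$ of the subgroup of order $p^j$ are the multiples of the norm element of that subgroup. They form a copy of $\mathcal O_{s-j}$ on which the augmentation is multiplied by $p^j$. The fixed points in $I_{s,k}$ are therefore $I_{s-j,\max(k-j,0)}$. The least $j$ for which they form a cyclic module is $k$ if $k<s$, and is $0$ if $k=s$. ∎

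*Proof of Theorem 0.3.* Let $(W,L)$ and $(W',L')$ be similar. By §2 they have the same irreducible factors over $\mathbf Q_p$. The exotic factors, and the factors with $P_i=Q_i$, are direct factors determined by their rational types. We cancel them. What remains has factors of the following types only:

| Type | Coxeter number $h$ | Number of eigenvalues of a Coxeter element with order divisible by $p$ |
|---|---|---|
| $A_{n-1}$, $n=p^sm$, $s\ge1$, $p\nmid m$ | $n$ | $n-m$ |
| $E_6$, $p=3$ | $12$ | $6$ |
| $B_n$, $n\ge2$, $p=2$ | $2n$ | $n$ |
| $D_n$, $n\ge4$, $p=2$ | $2n-2$ | $n$ |
| $E_7$, $p=2$ | $18$ | $7$ |

It suffices to show that the cores are isomorphic. We can then cancel them and apply Lemma 3.2.

Choose Coxeter elements $c_i\in W_i$ and put $c=\prod c_i$. Let $a_i\neq1$ be the $p$-part of $c_i$, and let $b$ be the $p'$-part of $c$. Let $O_p(W_i)$ be the largest normal $p$-subgroup of $W_i$. The group
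$$K=\Big(\prod_iO_p(W_i)\langle a_i\rangle\Big)\langle b\rangle$$
is cyclic mod $p$. By similarity we may identify $L'$ with $L$ in such a way that $K\le W\cap W'$. Primes will denote objects attached to $W'$.

*Step 1. The element $c$ is a Coxeter element of $W'$, and after renumbering $a_i=a_i'$.*

Write $c=\prod c'_j$ with $c'_j\in W'_j$. Let $h$ be the largest Coxeter number and $\zeta$ a primitive $h$th root of unity. The multiplicity of $\zeta$ in $c$ is the number of factors with Coxeter number $h$. By [S], $\zeta$ is an eigenvalue of $c'_j$ only if $W'_j$ has Coxeter number $h$ and $c'_j$ is a Coxeter element, and then it occurs once. So $c'_j$ is a Coxeter element in every such factor. Remove the characteristic polynomials of these factors from both sides and repeat. This proves the first assertion.

The centralizer of $c$ in $W'$ is $\prod\langle c'_j\rangle$. Hence $\prod\langle a_i\rangle\le\prod\langle a'_j\rangle$, and these groups are equal because their orders agree. The character group of this group now has two decompositions into cyclic factors.

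Every character occurring in $V\otimes\overline{\mathbf Q}_p$ lies in a single factor of each decomposition. Every factor of either decomposition is generated by such a character. So each factor of one decomposition lies in a factor of the other, and the decompositions coincide. After renumbering, $a_i$ and $a'_i$ are the same component of the $p$-part of $c$.

*Step 2. $W_i$ and $W'_i$ have the same type.*

The space $(a_i-1)V$ lies in $V_i\cap V'_i$. The order of $c$ on it is the Coxeter number, and its dimension is the last entry in the table. These two numbers separate all the types except $B_m$ and $A_{2m-1}$, with $p=2$ and $m\ge3$ odd.

In these cases consider the rank of $a_i-1$ on $L/2L$. In type $B_m$ we have $(a_i-1)L=2N_i$, so the image is isomorphic to $N_i/M_i$ and the rank is at most $1$. In type $A_{2m-1}$, the element $a_i$ is a product of $m$ disjoint transpositions. So $a_i-1$ has rank $m-1\ge2$ on $Q_i/2Q_i$, and also on its dual $P_i/2P_i$. One of these is $M_i/2M_i$, which embeds in $L/2L$. The two types are thus separated.

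Outside type $A$ we have $(a_i-1)V=V_i$, and the projection to $V_i$ has kernel $V^{a_i}$. In those types, therefore, $V_i=V'_i$, $M_i=M'_i$ and $N_i=N'_i$.

*Step 3. Comparison of the gluing.*

Let $\varepsilon$ be the averaging idempotent of $\langle b\rangle$. It preserves $L$, $M_i$ and $N_i$, and it is the identity on $N_i/M_i$. Since $c_i$ fixes no nonzero vector of $V_i$,
$$V_0=V^c=V'_0,\qquad \varepsilon V_i=(a_i-1)\varepsilon V=\varepsilon V'_i\quad(i\ge1).$$
Now $\varepsilon M_i$ is the intersection of $\varepsilon L$ with $\varepsilon V_i$, and $\varepsilon N_i$ is its projection. Both are therefore the same for $W$ and $W'$. We obtain isomorphisms
$$\gamma_i\colon N_i/M_i\cong\varepsilon N_i/\varepsilon M_i\cong N'_i/M'_i\qquad(i\ge0).$$
Their sum carries $L/\bigoplus M_i$ to $L/\bigoplus M'_i$, because both subgroups are the image of $\varepsilon L$. In particular, glued factors correspond to glued factors. For $i=0$, and outside type $A$, the map $\gamma_i$ is the identity.

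It remains to find, for each glued factor, a linear isomorphism
$$g_i\colon(W_i,M_i,N_i)\longrightarrow(W'_i,M'_i,N'_i)$$
inducing $\gamma_i$. Together with the identity of $V_0$, these maps will give an isomorphism of cores. If $N_i/M_i$ is cyclic, any isomorphism of triples will do, since we may multiply it by a unit.

*Step 4. Construction of $g_i$.*

*Types $E_6$, $E_7$, $B_2$.* Here $|P_i/Q_i|=p$, so the only glued triple is $(W_i,Q_i,P_i)$.

*Type $A_{n-1}$.* The lattice $P_i$ is $\mathbf Z_p\langle c_i\rangle$ modulo the norm element. Hence $\varepsilon M_i\cong I_{s,k}$ as an $\langle a_i\rangle$-module, where $p^k=[P_i:M_i]>1$. By Lemma 3.3, $[P_i:M_i]=[P'_i:M'_i]$. Also $[N_i:M_i]=[N'_i:M'_i]$, and $P_i/Q_i$ is cyclic. So the triples are isomorphic.

*Types $B_n$ $(n\ge3)$ and $D_4$.* If $|N_i/M_i|=4$, the type is $D_4$ and the lattices are $Q_i\subset P_i$. Every automorphism of $P_i/Q_i$ is induced by a diagram automorphism, so $g_i$ exists.

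Otherwise, in suitable coordinates, $(M_i,N_i)$ is of one of two kinds: $(D,\mathbf Z_2^n)$ or $(\mathbf Z_2^n,D^*)$. For the second kind, $O_2(W_i)$ contains an element other than $\pm1$ that is trivial on $M_i/2M_i$. This element lies in $W'$, and $M_i=M'_i$. By Lemma 3.1, the primed factor is also of the second kind.

So in each type $W'$ has at least as many factors of the second kind as $W$. Exchanging $W$ and $W'$ in the whole argument shows that the numbers are equal. Our matching therefore preserves both kinds.

*Type $D_n$ $(n\ge5)$.* Choose standard bases $(e_j)$ and $(e'_j)$ of $V_i$ for $W_i$ and $W'_i$. Number them so that, in each basis, $c$ permutes the first $n-1$ axes cyclically and negates the last vector. Let $\tau_j\in O_2(W_i)$ be the element negating just $e_j$ and $e_n$. It belongs to $W'_i$.

If an involution of $W'_i$ has a two-dimensional $(-1)$-eigenspace, that plane is either a coordinate plane or is spanned by two vectors $e'_k\pm e'_l$ with disjoint supports. Applying this to $\tau_j$, we see that $e_n$ has at most four nonzero primed coordinates.

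Also $ce_n=-e_n$. On the first $n-1$ primed coordinates $c$ has characteristic polynomial $x^{n-1}+1$. It has a $(-1)$-eigenvector there only if $n$ is even, and such a vector has $n-1\ge5$ nonzero coordinates. Hence $e_n$ is a multiple of $e'_n$.

The plane of each $\tau_j$ now contains a primed axis, so it is a primed coordinate plane. Thus the $\tau_j$ are diagonal in both bases, and after renumbering $e_j=\lambda_je'_j$. As $M_i$ is stable under permutations of either basis, the $\lambda_j$ all have the same valuation.

The lattices $D$ and $D^*$ do not change when basis vectors are multiplied by units. A positive valuation would give $D'\subset M_i\subset D^*\subset2D'^*$, which is false. By symmetry the valuation is zero.

Define $g_i(e_j)=\pm e'_j$, with signs chosen so that $\pm\lambda_j\equiv1\pmod4$. This map conjugates $W_i$ to $W'_i$, and $(g_i-1)D^*\subset D$. So it preserves $M_i$ and $N_i$ and induces the identity on $N_i/M_i$, as required. ∎

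*Proof of Theorem 0.1.* Assume (1). By Proposition 1.3 and Theorem 0.3 we may identify $(W,L)$ with $(W',L')$. For odd $p$ this is (2).

For $p=2$, a root datum also specifies for each reflection $\sigma$ a rank one lattice between $(1-\sigma)L$ and $\ker(1+\sigma)$; see [DW2, AG]. There is a choice only if $\sigma$ is trivial on $L/2L$. Such reflections commute, since a finite group acting trivially mod $2$ is elementary abelian. Their idempotents $(1-\sigma)/2$ split $L$ into a sum of lines permuted by $W$ and a $W$-stable complement.

Hence $(W,L)$ is a product of pairs $(W(B_n),\mathbf Z_2^n)$ with $n\ge1$ and a pair that admits only one root datum. The two root data on $(W(B_n),\mathbf Z_2^n)$ are those of $Sp(n)$ and $SO(2n+1)$. By (C), $X$ and $X'$ can therefore differ only by exchanging direct factors $Sp(n)$ and $SO(2n+1)$.

The mod $2$ Poincaré series of $BSp(n)$ and $BSO(2n+1)$ are
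$$\prod_{i=1}^n(1-t^{4i})^{-1}\qquad\text{and}\qquad\prod_{i=2}^{2n+1}(1-t^i)^{-1}.$$
The series of $BX$ and $BX'$ agree, and the polynomials $1-t^i$ are multiplicatively independent. After we cancel the series of the common factor, the exponent of $(1-t^{2j+1})^{-1}$ counts the factors $SO(2n+1)$ with $n\ge j$. So $X$ and $X'$ have the same factors. ∎

## 4. The integral stable type

In this section we assemble the information from the different primes.

*Proof of Theorem 0.4.* Fix $p$, and let $C_k$ be cyclic of order $p^k$. Divide $\{BC_k,BH\}$ by $p$ and by the maps factoring through the transfer to a proper subgroup. By Theorem 1.1, the quotient is the $\mathbf F_p$-vector space on the conjugacy classes of homomorphisms $C_k\to H$. By (1), restriction to $C_{k-1}$ passes to these quotients.

These restriction maps depend only on the stable type. They are onto for $G$, because every element of $G$ lies in a torus. So each element of $p$-power order in $H$ is the $p$th power of another. Iterating, we see that all such elements lie in the identity component. Every element of order $p$ in $\pi_0H$ lifts to an element of $p$-power order, so $p\nmid|\pi_0H|$. As $p$ was arbitrary, $H$ is connected.

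Theorem 0.1 now gives isomorphisms $g_p$ of the $p$-adic root data for all $p$. In particular the Weyl groups agree as rational reflection groups. The $2$-adic coroot lattices separate $B_n$ from $C_n$ for $n\ge3$, by Lemma 3.1. So $G$ and $H$ are locally isomorphic. The conditions that $L$ equal the coroot lattice or the coweight lattice can be tested at each prime. This proves case (1).

In case (2), write $G=\tilde G/F$ and $H=\tilde G/F'$, where $\tilde G$ is simply connected with center $\prod Z_i$. Each $g_p$ permutes the simple factors and carries the $p$-part of $F$ to that of $F'$.

On a simple factor, $g_p$ is a scalar multiple of a rational similarity that takes root lines to root lines. If $p$ divides $|Z_i|$, it is in fact a unit times an isomorphism of root systems. The only alternative would interchange long and short root lines in type $B_n$ with $p=2$. That would multiply the two kinds of coroots by scalars of ratio $2$, which cannot both be units.

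If there is a factor $SU(n)$ with $n\ge5$, multiply each $g_p$ by a unit so that it acts trivially on the $p$-part of the center of that factor. Every other $Z_i$ has exponent at most $4$, so units act on it as $\pm1$, and $-1$ is an automorphism of the root system. Now use $g_2$ on those other factors whose center is a nontrivial $2$-group, $g_3$ on those whose center has order $3$, and the identity on the rest. The resulting automorphism of $\prod Z_i$ comes from an automorphism of $\tilde G$ and carries $F$ to $F'$. ∎

The use of determinants to study a genus goes back to Zabrodsky [Z]. Here infinitely many degrees must be treated together. Put $J_k=H_{2k}(BH;\mathbf Z)/\text{torsion}$. Let $\mathcal G$ be the compact group of families $(x_p)$, where $x_p$ is a stable self-equivalence of $BH$ at $p$ with determinant $1$ on every $J_k\otimes\mathbf Z_p$.

**Lemma 4.1.** *The elements of $\mathcal G$ that act trivially on $J_i\otimes\hat{\mathbf Z}$ for all $i<k$ induce an open subgroup of $SL(J_k\otimes\hat{\mathbf Z})$.*

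*Proof.* Let $T$ be a maximal torus of $H$. The spaces $H_{2i}(BT;\mathbf Q)$ are the symmetric powers of $\pi_1T\otimes\mathbf Q$. They are absolutely simple and pairwise nonisomorphic modules for the monoid $\operatorname{End}(T)$. So the endomorphisms of $T$ span $\prod_{i\le k}\operatorname{End}H_{2i}(BT;\mathbf Q)$.

The transfer makes $BH$ a rational stable retract of $BT$. Hence there is an even integer $m>0$ such that every element of $m\prod_{i\le k}\operatorname{End}(J_i)$ is induced by a stable self-map of $BH_+$.

Let $E_{ab}$ be the matrix units on $J_k$, extended by zero in lower degrees. Fix $p$. Take $t=1$ if $p\mid m$, and $t=1/m$ otherwise. For $a\ne b$ and $s\in\mathbf Z_p$, the elements $1+mtE_{aa}$ and $1+msE_{ab}$ are units in the image of $\{BH,BH\}$. They lift to stable self-equivalences at $p$, because units lift along continuous surjections of profinite rings.

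The commutator of the lifts has determinant $1$ in every degree, and induces $1+m^2tsE_{ab}$ through degree $2k$. These matrices generate an open subgroup of $SL(J_k\otimes\mathbf Z_p)$, and the whole group when $p\nmid m$. ∎

*Proof of Theorem 0.5.* The condition is clearly necessary. Conversely, let $\delta_k\in\mathbf Q^\times$ be the common determinant in degree $2k$. Let $\mathcal F_{-1}$ be the compact set $\mathcal G\cdot(f_p)$.

We choose rational matrices $\varphi_0,\varphi_1,\dots$ inductively so that each set
$$\mathcal F_k=\{f\in\mathcal F_{k-1}\mid f\text{ induces }\varphi_k\text{ in degree }2k\text{ at every prime}\}$$
is nonempty. Suppose $\mathcal F_{k-1}\ne\emptyset$. In degree $2k$ its members induce matrices over the finite adeles $\mathbf A_f$. By Lemma 4.1, these form a nonempty open subset of the matrices of determinant $\delta_k$. Strong approximation says that $SL_r(\mathbf Q)$ is dense in $SL_r(\mathbf A_f)$. So this subset contains a rational matrix $\varphi_k$.

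By compactness, some family $f$ lies in every $\mathcal F_k$. Put $Y=\Sigma^\infty BH_+$ and $\hat Y=\prod_pY^\wedge_p$. Then $f$ is a map $\Sigma^\infty BG_+\to\hat Y$, and $(\varphi_k)$ defines a map $\Sigma^\infty BG_+\to Y_{\mathbf Q}$. The two agree in $\hat Y_{\mathbf Q}$, since maps to a rational spectrum are determined by rational homology.

By the arithmetic square they lift to a map $\Sigma^\infty BG_+\to Y$. This is a mod $p$ homology isomorphism for every $p$ between connective spectra of finite type, so it is an equivalence. Its component $\Sigma^\infty BG\to\Sigma^\infty BH$ is then an equivalence as well. ∎

## 5. Two examples

In this section we prove Theorem 0.6.

*Proof of Theorem 0.6(1).* The groups are not isomorphic, since only the first has a normal subgroup isomorphic to $PU(6)$. Identify the rational homology of both classifying spaces with that of $BSU(6)^3$.

A covering of degree prime to $p$ induces an equivalence of classifying spaces at $p$. For odd $p$ we therefore obtain an equivalence that matches the factors in the given order. It is the identity on rational homology.

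At $p=2$ the second group becomes $SU(6)\times PU(6)\times SU(6)$, so a cyclic permutation of the factors gives an equivalence. In each degree its matrix is rational and has cube $1$, so its determinant is $1$. Theorem 0.5 applies. ∎

The second example needs a restriction on the determinants of stable self-equivalences. The first part of the next proof uses Mitchell's approach to $BT$ through modular characters [Mt].

**Lemma 5.1.** *Let $x$ be a stable self-equivalence of $BU(p)$ at $p$, with determinant $\delta_k$ in degree $2k$. There is an integer $N$ prime to $p$ such that $\delta_k\equiv\delta_{k'}\pmod p$ whenever $k$ and $k'$ are large, prime to $p$, and congruent mod $N$.*

*Proof.* Let $S=T\rtimes C$, where $C=\langle\sigma\rangle$ permutes the $p$ coordinates cyclically. Then $BU(p)$ is a stable summand of $BS$ at $p$. Extend $x$ to $BS$ by the identity on a complementary summand.

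By (2), stable maps among $BT$ and $BS$ act on rational cohomology through measures. The measure is right $C$-invariant when the source is $BS$. These maps preserve the lattices $\mathbf Z_p[L]$ and $\mathbf Z_p[L]^C$. Put $R=\mathbf F_p[L]$, the graded polynomial ring. Reducing mod $p$, we get a finite algebra $\mathcal A$ of operators on $R\oplus R^C$. Let $e\in\mathcal A$ be the projection to $R$.

Call a sequence *tame* if, for large $k$ prime to $p$, it agrees with a quasi-polynomial whose period is prime to $p$. For a simple $\mathcal A$-module $Y$, let $m_Y(k)$ be its composition multiplicity in $R_k\oplus R_k^C$. We show that $m_Y$ is tame.

*Case 1: $eY\ne0$.* Then $m_Y(k)$ is the multiplicity of $eY$ in $R_k$ as a module for the monoid $\operatorname{End}(L/p)$. By the Brauer–Nesbitt theorem, classes in the Grothendieck group of this monoid are detected by the eigenvalues of its elements.

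Choose $N$ prime to $p$ such that $\alpha^{N+1}=\alpha$ for every eigenvalue $\alpha$ of every element. If $g$ has eigenvalues $\alpha_i$, its eigenvalues on the $R_k$ have generating function $\prod_i(1-[\alpha_i]t)^{-1}$. The coefficients here lie in the integral monoid ring of $(\overline{\mathbf F}_p,\cdot)$. Each factor becomes a polynomial on multiplication by $1-t^N$. So $(1-t^N)^p\sum[R_k]t^k$ is a polynomial, and $m_Y$ is tame.

*Case 2: $eY=0$.* We may assume $Y$ occurs in positive degree. An operator on $R^C$ is a combination of sums over right $C$-orbits in $C\backslash\operatorname{End}(L/p)$. A free orbit gives an operator that factors through $R$ by the transfer, and so kills $Y$.

A fixed coset $Cg$ satisfies $g\sigma=\sigma^jg$ for some $j$. If $j=0$, then $g$ lifts to a homomorphism $S\to T$, and again kills $Y$. If $j\neq0$, identify $L/p$ with the group algebra $\mathbf F_pC$. Then $g$ is an automorphism of $C$ followed by a multiplication, and it lifts to an endomorphism of $S$. Thus $Y$ is a simple module for the monoid of these maps.

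Any $p$ nonunits of this monoid have product zero, so the nonunits kill $Y$. The group of units has a normal $p$-subgroup with complement $\Delta=\mathbf F_p^\times\times\operatorname{Aut}C$. So $Y$ is one-dimensional and is determined by a character $\chi$ of $\Delta$. Consequently $m_Y(k)$ is the dimension of the $\chi$-eigenspace of $R_k^C$, minus a fixed combination of the multiplicities in Case 1.

This dimension is given by Molien's formula for $C\rtimes\Delta\le GL(L)$. The elements of order divisible by $p$ are scalar multiples of $p$-cycles, and they have trace zero in degrees prime to $p$. So the dimension is tame, and so is $m_Y$.

Finally, letting $x$ act as the identity on $R$, we have
$$\delta_k\equiv\prod_Y\det(x|Y)^{m_Y(k)}\pmod p.$$
Only the exponents mod $p-1$ matter. We may take for $N$ a common period of the $m_Y$ multiplied by a sufficiently high power of $p-1$. ∎

*Proof of Theorem 0.6(2).* Put $G=U(p)$ and $H=G/\mu_u$. The quotient map $q\colon BG\to BH$ is an equivalence at $p$. Both groups have $SU(p)\times S^1$ as a $p$-fold cover, so their classifying spaces are equivalent at the other primes too.

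On these covers, $q$ is the identity on $SU(p)$ and has degree $u$ on $S^1$. Its determinant there in degree $2k$ is $u^{e_k}$, where
$$\sum_ke_kt^k=\frac t{1-t}\prod_{i=1}^p\frac1{1-t^i}.$$

Suppose $f\colon\Sigma^\infty BH\to\Sigma^\infty BG$ is an equivalence. The determinant of $fq$ in degree $2k$ is an integer prime to $p$. At every other prime it has the same valuation as $u^{e_k}$. So it equals $\pm u^{e_k}$.

Let $\ell$ be a prime dividing the order of $u$ in $\mathbf F_p^\times/\{\pm1\}$. Lemma 5.1, applied to $fq$, gives $e_k\equiv e_{k'}\pmod\ell$ whenever $k$ and $k'$ are large, prime to $p$, and congruent mod $N$.

The product $\prod(1-t^i)^{-1}$ is the Molien series of $\Sigma_p$. The $p$-cycles contribute $1/(p(1-t^p))$ to it, and all other elements have order prime to $p$. Hence
$$e_k=\frac1p\Big\lceil\frac kp\Big\rceil+r(k),$$
where $r$ is a rational quasi-polynomial of period prime to $p$.

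Replace $N$ by a multiple that is congruent to $1$ mod $p$, and is divisible by this period and by a high power of $\ell$. For large $k\equiv1\pmod p$, both $k$ and $k+N$ are prime to $p$, and
$$e_{k+N}-e_k\equiv\frac{N-1}{p^2}\not\equiv0\pmod\ell.$$
This is a contradiction. ∎
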